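\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Opt}{\mathsf{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Online carpooling with unequal weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

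\begin{abstract}
Vectors with two nonzero entries in $[-1,1]$ are fixed in advance and must be signed online. If every vector is a difference of two basis vectors, this is online carpooling, and Lei recently proved that the optimal discrepancy after $T$ steps has order $(\log T)^{1/3}$. For arbitrary entries it has order $\sqrt{\log T}$. We show that the answer is governed by the metric entropy of the set of ratios between the two entries. If the ratios take at most $Q$ values, then discrepancy $O((Q\log T)^{1/3})$ is achievable, whatever the signs and magnitudes, and this is optimal. If their packing numbers have order $\delta^{-\kappa}$ with $\kappa<1$, the optimal order is $(\log T)^{1/(3-\kappa)}$. The order $\sqrt{\log T}$ can be beaten exactly when the ratios, taken up to powers of two, form a set whose closure has measure zero.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Carpooling with unequal weights}

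Let $\one_1,\dots,\one_n$ be the standard basis of $\R^n$. A \emph{request} is a vector
\[
e=\alpha\one_u+\beta\one_v,\qquad u\ne v,\qquad 0<|\beta|\le|\alpha|\le1 .
\]
Requests $e_1,e_2,\dots$ are revealed in order, and each must receive a sign $\varepsilon_t\in\{-1,+1\}$ before the next one is seen. Put
\[
d_t=\sum_{r\le t}\varepsilon_re_r,\qquad M_T=\max_{t\le T}\|d_t\|_\infty .
\]
The adversary is oblivious: the requests are fixed in advance, and probabilities refer to the random choices of the algorithm. We call the coordinates \emph{vertices}.

The case $\alpha=1$, $\beta=-1$ is the carpooling problem~\cite{FW83,AAN98}, and the case $\beta=-\alpha$ is its weighted version. More generally, suppose that a job must go to one of two machines $u,v$, on which it has sizes $\alpha>0$ and $-\beta>0$. Then $d_t(i)/2$ is the difference between the load of machine $i$ and its load under an even split of every job.

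The \emph{slope} of a request is the unique $s\in(\frac12,1]$ such that $|\beta/\alpha|=2^{-j}s$ for an integer $j\ge0$. Throughout, $S$ is a nonempty subset of $(\frac12,1]$ which contains the slopes of all requests. Its \emph{packing number} $N(S,\delta)$ is the largest number of points of $S$ with pairwise distances greater than $\delta$.

\subsection{Background and main result}

For arbitrary vectors of Euclidean norm at most one, Alweiss, Liu and Sawhney~\cite{ALS21} and Liu, Sah and Sawhney~\cite{LSS22} obtained logarithmic discrepancy against an oblivious adversary. Kulkarni, Reis and Rothvoss~\cite{KRR24} improved this to $O(\sqrt{\log T})$, and Aden-Ali~\cite{AA26} reached the same bound in linear time. The matching lower bound in~\cite{KRR24} uses vectors in $\R^2$. Hence $\sqrt{\log T}$ is the correct order for requests with unrestricted slopes.

Carpooling behaves differently. The lower bounds $\Omega(T^{1/3})$ for deterministic algorithms and $\Omega((\log T)^{1/3})$ for randomized ones go back to Ajtai, Aspnes, Naor, Rabani, Schulman and Waarts~\cite{AAN98}. Bansal, Prabhu, Singla and Sundaram~\cite{BPSS26} matched the first, also with weights. They attribute the gain over the square root to the two entries having equal magnitudes and opposite signs. Lei~\cite[Theorem~1.2]{Lei26} matched the second for unweighted edges, proving a conjecture from~\cite{KRR24}. Lei's algorithm satisfies
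\begin{equation}\label{eq:lei}
\Pr(M_T\ge D)\le12\,T\exp\bigl(-(D/40)^3\bigr)\qquad\text{for integers }D\ge300.
\end{equation}
We know of no earlier bound below $\sqrt{\log T}$ for general requests of the form $\one_u-s\one_v$ in which $s$ takes values such as $1$ and $2/3$.

We extend~\eqref{eq:lei} to arbitrary weights and signs, and to every set of slopes of box dimension less than one.

\begin{theorem}\label{thm:main}
Let $0\le\kappa<1$ and $Q\ge1$, and suppose that $N(S,\delta)\le Q\delta^{-\kappa}$ for all $0<\delta\le1$. There is a randomized online algorithm, depending only on $\kappa$ and $Q$, such that for all $n$ and $T$, all sequences of $T$ requests with slopes in $S$, and all $D>0$,
\begin{equation}\label{eq:main}
\Pr(M_T\ge D)\le C\,T\exp\bigl(-c\,D^{3-\kappa}/Q\bigr).
\end{equation}
The constants $C,c>0$ depend only on $\kappa$.
\end{theorem}

With $\kappa=0$ and $Q=1$ this gives~\eqref{eq:lei}, up to constants, for weighted carpooling. With $\kappa=0$ it gives $M_T=O((Q\log T)^{1/3})$ with high probability whenever $|\beta/\alpha|$ takes at most $Q$ values.

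There is a lower bound for every $S$. For $T\ge3$, let $D_*=D_*(S,T)$ be the largest integer $D\ge1$ with
\[
D^3\le N(S,1/D)\log T .
\]

\begin{theorem}\label{thm:lower}
Let $T\ge3$ and $n\ge\max\{2,D_*\}$. For every randomized online algorithm there are $T$ requests of the form $\one_u-s\one_v$ with $s\in S$ on which $M_T\ge D_*/400$ with probability at least $1-e^{-\sqrt T}$.
\end{theorem}

Let $\Opt_S(T)$ be the infimum of all $D$ with the following property: for every $n$, some algorithm has $\Pr(M_T>D)\le\frac12$ on all sequences of $T$ requests with slopes in $S$.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item If $N(S,\delta)\asymp\delta^{-\kappa}$ with $0\le\kappa<1$, then $\Opt_S(T)\asymp(\log T)^{1/(3-\kappa)}$.
\item Uniformly in $1\le Q\le\sqrt{\log T}$, we have $\sup_{|S|=Q}\Opt_S(T)\asymp(Q\log T)^{1/3}$.
\item For every $S$, every $T\ge3$ and every $0<\rho\le\frac12$,
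\[
D_*/400\le\Opt_S(T)\le C_\rho\,D_*\bigl(\sqrt{\log T}/D_*\bigr)^{\rho}.
\]
\item If $S$ has upper box dimension $\kappa\in[0,1]$, then
\[
\limsup_{T\to\infty}\frac{\log\Opt_S(T)}{\log\log T}=\frac1{3-\kappa}.
\]
\item $\Opt_S(T)=o(\sqrt{\log T})$ if and only if the closure of $S$ has Lebesgue measure zero.
\end{enumerate}
\end{corollary}

As in~\cite{Lei26}, the algorithm is nonconstructive, and unlike~\eqref{eq:lei} our upper bounds have no explicit constants. For a completely general $S$, part~(c) leaves a small gap. We do not treat vectors with three or more nonzero entries.

\subsection{Ideas of the proof}

The proofs in~\cite{BPSS26,Lei26} use that under a greedy rule a vertex can pass its partner by only a constant. For $\one_u-s\one_v$ the greedy rule lets $v$ climb to $1/s$ times the value of $u$, and this gain can be repeated along a chain of vertices. We therefore use neither a greedy rule nor witness sets.

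From~\cite{Lei26} we keep the selection of signs by convex order, together with the functional form of Banaszczyk's transform~\cite{Ban98} introduced there. We replace the Gaussian comparison measure by laws $\nu_t$ which depend on the requests seen so far. Up to very small errors, they have three properties:
\begin{enumerate}[label=(P\arabic*),leftmargin=3.2em]
\item $\nu_t$ lives on a cube of side $O(H)$, where $H$ is the target discrepancy;
\item $\nu_t$ is spread out along the lines parallel to $e_t$;
\item after a short shift along $e_t$, the law $\nu_t$ dominates $\nu_{t-1}$ in convex order.
\end{enumerate}

We start from a product measure on a cube, as Altschuler and Tikhomirov~\cite{AT26} do for the online Beck--Fiala problem. It violates (P2) only where both coordinates of the request are near the boundary. There we add a bounded noise in the direction of the request, which we call a \emph{link}. One link serves all nearby slopes, and this is how $N(S,\delta)$ enters.

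The main difficulty is that a vertex may have any number of partners, so that old links must be deleted. Deleting noise goes against (P3). However, if $u$ has many partners, then the average of the corresponding directions is almost $\one_u$. This lets us replace all links at $u$ by an independent noise which is zero with overwhelming probability. These noises are collected in a linear system, the \emph{bank}, which is contracted along the arriving requests as in the self-balancing walk of~\cite{ALS21}. A backward argument shows that the bank stays in a cube of side $O(H)$.

Section~\ref{sec:algorithm} derives the upper bounds from the existence of the laws $\nu_t$, which is Theorem~\ref{thm:comparison}. The laws are constructed in Section~\ref{sec:construction} and analyzed in Sections~\ref{sec:spread}--\ref{sec:onedim}. Section~\ref{sec:lower} proves the lower bound and the corollary.

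\section{Preliminaries}\label{sec:prelim}

The letters $C,c$ denote positive constants that depend only on $\kappa$ and may change from line to line. We write $\|\cdot\|$ for the Euclidean norm. A maximal packing is also a covering, so
\begin{equation}\label{eq:packing}
N(S,1/D)\le D\quad(D\ge1),\qquad N(S,\delta')\le\frac{3\delta}{\delta'}\,N(S,\delta)\quad(0<\delta'\le\delta).
\end{equation}

Our algorithms number the vertices in order of first appearance, so the vertex set may be any countable set. A request is \emph{standard} if it has the form
\[
e=wa,\qquad a=\one_u-s\one_v,\qquad w\in(\tfrac12,1],\quad s\in S .
\]

\begin{lemma}\label{lem:standard}
Suppose that an algorithm satisfies $\Pr(M_T\ge D)\le T\gamma$ for all $T$ and all sequences of standard requests. Then some algorithm satisfies $\Pr(M_T\ge8D)\le T\gamma$ for all $T$ and all sequences of requests with slopes in $S$.
\end{lemma}

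\begin{proof}
Introduce vertices $(u,j,\sigma)$ with $j\ge0$ and $\sigma=\pm1$. Let $\Lambda$ be the linear map with $\Lambda\one_{(u,j,\sigma)}=\sigma2^{-j}\one_u$. Its norm on $\ell_\infty$ is at most $4$. Given $e=\alpha\one_u+\beta\one_v$, write $|\alpha|=2^{-i}w$ and $|\beta|=2^{-j}s|\alpha|$ with $w\in(\frac12,1]$ and $s\in S$. Then $e=2^{-i}\Lambda e'$ for the standard request
\[
e'=w\bigl(\one_{(u,0,\sgn\alpha)}-s\one_{(v,j,-\sgn\beta)}\bigr).
\]
Give $e'$ to the $i$-th copy of the algorithm and use its sign. The copies receive $T$ requests in total. So with probability at least $1-T\gamma$ all their discrepancies stay below $D$, and then $M_T<\sum_{i\ge0}2^{-i}\cdot4D=8D$.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

\subsection{Convex order and comparison laws}

Let $\cC$ be the set of convex functions on $\R^n$ that are bounded below and $1$-Lipschitz for $\|\cdot\|_\infty$. For $f\in\cC$ and a request $e$, put
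\begin{equation}\label{eq:Psi}
K_ef(x)=\inf_{\xi\in\R}\,\max_{\varepsilon=\pm1}f\bigl(x+(\xi+\varepsilon)e\bigr),\qquad
\Psi_ef(x)=\max\Bigl\{K_ef(x),\ \min_{|r|\le1}f(x+re)\Bigr\}.
\end{equation}
This is the transform of~\cite[Sections~5 and~6]{Lei26} without the restriction on $\xi$. Partial minimization preserves convexity, and maxima and infima preserve the Lipschitz constant. Hence $\Psi_ef\in\cC$. Lemma~\ref{lem:1d}(a) below shows that
\begin{equation}\label{eq:majorant}
\min\{f(x+e),f(x-e)\}\le\Psi_ef(x).
\end{equation}

We consider real parameters $H,m\ge1$ such that
\begin{equation}\label{eq:hyp}
N\Bigl(S,\frac1{Hx}\Bigr)\le\frac Hm\,x^\kappa\qquad\text{for }1\le x\le m^2 .
\end{equation}
Taking $x=1$ shows that $m\le H$. By~\eqref{eq:packing}, the condition always holds when $m=1$.

\begin{theorem}\label{thm:comparison}
Assume~\eqref{eq:hyp} with $0\le\kappa<1$. To every sequence $e_1,\dots,e_t$ of standard requests in $\R^n$, $t\ge0$, one can assign a centered probability measure $\nu_t$ such that
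\begin{align}
\int\Psi_{e_t}f\,d\nu_{t-1}&\le\int f\,d\nu_t+\gamma\qquad(f\in\cC,\ t\ge1),\label{eq:step}\\
\int(\|x\|_\infty-CH)_+\,d\nu_t&\le\gamma,\label{eq:cube}
\end{align}
where $\gamma=Cn\exp(-cmH^2)$. The assignment depends only on $n,\kappa,H$ and $m$.
\end{theorem}

The proof is completed in Section~\ref{sec:onedim}.

\subsection{Definition of the algorithm}

We follow the scheme of~\cite[Sections~3 and~6]{Lei26}. We construct finitely supported laws $\mu_t$, determined by $e_1,\dots,e_t$, such that
\begin{equation}\label{eq:invariant}
\int f\,d\mu_t\le\int f\,d\nu_t+t\gamma\qquad\text{for all }f\in\cC.
\end{equation}
For $\mu_0$ take the unit mass at $0$, which satisfies~\eqref{eq:invariant} by Jensen's inequality. A \emph{selection} is a function $q\colon\supp\mu_{t-1}\to[0,1]$. It defines a candidate for $\mu_t$ by sending $x$ to $x+e_t$ with probability $q(x)$ and to $x-e_t$ otherwise.

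For a single $f\in\cC$, choose at each $x$ the move with the smaller value of $f$. By~\eqref{eq:majorant}, by~\eqref{eq:invariant} at time $t-1$, and by~\eqref{eq:step}, the resulting candidate satisfies the inequality in~\eqref{eq:invariant} for this $f$. That inequality is affine in $q$ and in $f$, and $\cC$ is convex. By the minimax theorem, one selection therefore works for any given finite set of functions. By compactness, one selection works for all of $\cC$. Let $q_t$ be the one of least Euclidean norm, and let $\mu_t$ be the corresponding law.

The algorithm takes $\varepsilon_t=+1$ with probability $q_t(d_{t-1})$. Since the input is fixed, $d_t$ has law $\mu_t$.

\begin{proposition}\label{prop:scale}
Assume~\eqref{eq:hyp} with $0\le\kappa<1$. There is an algorithm, depending only on $\kappa,H,m$, such that for all $T$ and all sequences of requests with slopes in $S$,
\[
\Pr(M_T\ge CH)\le C\,T\exp(-cmH^2).
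\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:standard} we may assume that the requests are standard. Let $c$ be the constant of Theorem~\ref{thm:comparison}, and put $T_0=\lceil\exp(cmH^2/4)\rceil$. The first $T_0$ requests involve at most $2T_0$ vertices. Sign them by the algorithm above with $n=2T_0$, and sign later requests arbitrarily. Apply~\eqref{eq:invariant} to the function in~\eqref{eq:cube}. Markov's inequality and a union bound over $t$ give
\[
\Pr(M_{T_0}\ge CH+1)\le T_0(T_0+1)\gamma\le C\exp(-cmH^2/4).
\]
This proves the claim, with $c/4$ in place of $c$, for $T\le T_0$. For $T>T_0$ it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $j\ge0$ put $H_j=2^j$ and $m_j=\max\{1,H_j^{1-\kappa}/Q\}$. These parameters satisfy~\eqref{eq:hyp}, and $m_jH_j^2\ge H_j^{3-\kappa}/Q$.

In phase $j$, run a fresh copy of the algorithm of Proposition~\ref{prop:scale} with parameters $H_j,m_j$. End the phase once the signed sum of its own requests has sup norm at least $CH_j$. Given the starting time of a phase, its input is fixed. So phase $j$ ends by time $T$ with probability at most $CT\exp(-cH_j^{3-\kappa}/Q)$. If it does not, then
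\[
M_T\le\sum_{i\le j}(CH_i+1)<C'H_j .
\]
Take the largest $j$ with $C'H_j\le D$ to obtain~\eqref{eq:main}. If there is no such $j$, then~\eqref{eq:main} is trivial for a large enough constant.
\end{proof}

\section{The comparison laws}\label{sec:construction}

Put
\[
p=\frac{1+\kappa}{1-\kappa}\ge1,\qquad\Delta=\lceil H^9\rceil ,
\]
so that $\kappa(p+1)=p-1$. A small constant $\eta=\eta(\kappa)$ is fixed in Section~\ref{sec:spread}. In Sections~\ref{sec:construction}--\ref{sec:bank} we assume that $m\ge m_0$, where $m_0=m_0(\kappa)\ge1/\eta$ is large. Then $H\ge m$ is large as well. From now on $\gamma$ denotes any quantity of the form $Cn\exp(-cmH^2)$. In particular, it absorbs fixed powers of $H$.

\subsection{The product measure}

For $|y|<H$ define the \emph{height} $h(y)=H/(H-|y|)$, and put
\[
U(y)=H^2\bigl((1-y^2/H^2)^{-p}-1\bigr),\qquad\widehat U(y)=\bigl(U(y)-U(H/4)\bigr)_+ .
\]
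Both $U$ and $\widehat U$ are convex. Direct calculation gives
\begin{equation}\label{eq:U}
|U'(y)|=\frac{2p|y|\,h(y)^{p+1}}{(1+|y|/H)^{p+1}},\qquad U''\le Ch^{p+2},\qquad\widehat U\ge cH^2h^p\ \text{ where }h\ge2 .
\end{equation}
Let $y_1,\dots,y_n$ be independent with density proportional to $e^{-U}$ on $(-H,H)$. This density is at most $Ce^{-U}$, because $U\le C$ on $[-1,1]$.

\subsection{Links and cells}

A \emph{level} is an integer $j\ge5$ with $2^{jp}\le m$. Fix a smooth function $\chi\colon\R\to[0,1]$ which equals $1$ on $[-3,3]$ and vanishes outside $(-4,4)$. Put
\[
\delta_j=2^{-j(p+1)}/H,\qquad\chi_j(y)=\chi(\log_2h(y)-j).
\]
Then $\chi_j$ vanishes where $h\le2$, and $|\chi_j'|\le Ch/H$, $|\chi_j''|\le C(h/H)^2$.

A \emph{link} $\ell$ consists of a level $j$ and a direction $a_\ell=\one_u-s\one_v$ with $s\in S$. Its \emph{activation} is $\omega_\ell(y)=\chi_j(y_u)\chi_j(y_v)$.

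We maintain a simple graph on the vertices, initially empty, whose edges carry links. Every vertex also has $2\Delta$ \emph{cells}, each holding a real number that is initially zero. Every edge \emph{locks} one cell at each endpoint, and the other cells are \emph{free}. The cells together form the \emph{bank}. When the request $e_t=w_ta_t$ with $a_t=\one_u-s\one_v$ arrives, we do the following.

\begin{enumerate}[label=(\arabic*),leftmargin=2.4em]
\item If some vertex has degree $\Delta$, \emph{close} the first such vertex. That is, delete its edges and their links, and unlock their cells. At every vertex, replace the contents of the free cells by their average. Then sample an independent vector $\Xi$ as in Section~\ref{sec:Xi}, and for every $i$ divide $\Xi(i)$ equally among the free cells of $i$.
\item If $uv$ is not an edge, add it, and lock one free cell at $u$ and one at $v$.
\item For every level $j$, check whether $uv$ carries a link of level $j$ with direction $\one_u-s'\one_v$ and $|s-s'|\le\delta_j$. If not, add a link of level $j$ with direction $a_t$.
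\item If a link was added, project the pair of numbers in the two cells of $uv$ orthogonally onto $(1,-s)^\perp$.
\end{enumerate}

At most two vertices have degree $\Delta$ before step~(1), and if there are two, they are adjacent. So all degrees are below $\Delta$ after step~(1). Every vertex therefore has at least $\Delta$ free cells at all times, and between steps their contents are equal. The graph and the links are determined by the requests.

By~\eqref{eq:hyp} with $x=2^{j(p+1)}\le m^2$, the number of links of level $j$ on an edge is at most
\begin{equation}\label{eq:links}
2N(S,\delta_j)\le\frac{2H}m\,2^{j(p-1)}\le2^{1-j}H .
\end{equation}
Hence an edge carries at most $H$ links. During its life it undergoes at least one and at most $H$ projections.

\subsection{The noise of a closing}\label{sec:Xi}

Suppose that $u$ is being closed. For each of its $\Delta$ neighbors $v$, take the direction of the oldest link on $uv$ and rescale it to the form $\one_u-s_v\one_v$. The scaling factor has absolute value at most $2$, and $s_v\in[\frac12,2]$. Put
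\[
\bar w=\frac1\Delta\sum_vs_v\one_v,\qquad b=\one_u-\bar w,\qquad\text{so that}\quad\|\bar w\|^2\le4/\Delta .
\]
For $k\ge1$, let $\cP_k$ be the list of all sums $\sum_\ell\pm a_\ell$ over sets of at most $H$ links at $u$ with levels in $[k-5,k+5]$. The empty sum is included, so $1\le|\cP_k|\le(2H\Delta+1)^H$. By~\eqref{eq:U} there is a constant $c_1>0$ such that
\begin{equation}\label{eq:pik}
2\Pr\bigl(h(y_u)\ge2^k\bigr)\le\pi_k\coloneqq\exp(-c_1H^22^{kp})\qquad(k\ge1).
\end{equation}
Put $\pi_0=\sum_{k\ge1}\pi_k|\cP_k|$. Then $\pi_0\le\exp(-c_1H^2)$.

The vector $\Xi$ equals $2P$ with probability $\pi_k$, for each $k\ge1$ and each entry $P$ of $\cP_k$. It equals each of $\pm8Hb$ with probability $\pi_0$. With the remaining probability $1-3\pi_0$ it is zero. Thus $\Xi$ is symmetric and bounded, and its law is determined by the requests.

\subsection{Three lemmas}

Let the $z_\ell$ be independent and uniform on $[-1,1]$, and let $G\sim N(0,H^{-1}I_n)$. We take $y$, $z$, $G$ and the noises of the closings to be mutually independent. With the links present after request $t$, define
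\[
X_t=F_z(y)=y+\sum_\ell z_\ell\,\omega_\ell(y)\,a_\ell .
\]
Let $B_t(i)$ be the total content of the cells of $i$ after request $t$, and put
\begin{equation}\label{eq:Y}
Y_t=X_t+G+B_t .
\end{equation}
The measure $\nu_t$ will be the law of a constant multiple of $Y_t$.

\begin{definition}
A random vector $X$ is \emph{$(C_0,\gamma)$-spread along $a$} if every Borel function $g\colon\R^n\to[0,1]$ satisfies
\[
\E g(X)\le C_0\int_{-1}^1\E g(X+ra)\,dr+\gamma .
\]
\end{definition}

Adding an independent vector to $X$ preserves this property.

\begin{lemma}\label{lem:spread}
For a constant $C_0=C_0(\kappa)$ and all $t\ge1$, the vector $X_t$ is $(C_0,\gamma)$-spread along $a_t$. Moreover $\E(\|X_t\|_\infty-2H)_+\le\gamma$ for all $t\ge0$.
\end{lemma}

\begin{lemma}\label{lem:closing}
Let $X$ and $X'$ be the vectors $F_z(y)$ formed with the links just before and just after a closing, and let $\Xi$ be the noise of that closing. Then
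\[
\E f(X+G)\le\E f(X'+G+\Xi)+\gamma\qquad(f\in\cC).
\]
\end{lemma}

\begin{lemma}\label{lem:bank}
Fix a vertex $i$, and a moment just after step~\textup{(1)} or step~\textup{(4)} of some request. Let $\Sigma$ be the total content at that moment of all cells of $i$, or of its free cells. Then $\E(|\Sigma|-CH)_+\le\gamma$.
\end{lemma}

We prove these in the next three sections.

\section{Spread along a request}\label{sec:spread}

We prove Lemma~\ref{lem:spread}. Fix the graph and the links, and write $h_i=h(y_i)$. In this section the constants $C,c$ do not depend on $\eta$, apart from those hidden in $\gamma$. For $\lambda=1,2$ consider the open convex set
\[
\Omega_\lambda=\Bigl\{y\in(-H,H)^n:\ \widehat U(y_i)+\sum_{k\sim i}\widehat U(y_k)<\lambda\eta mH^2\ \text{ for all }i\Bigr\}.
\]
We have $\E e^{\widehat U(y_i)/2}\le1+CHe^{-U(H/4)}\le1+1/\Delta$. Since degrees are at most $\Delta$, Markov's inequality gives
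\begin{equation}\label{eq:good}
\Pr(y\notin\Omega_1)\le Cn\exp(-\eta mH^2/2).
\end{equation}

\subsection{The links are a small perturbation}

Call a link \emph{engaged} at $y$ if $y\in\supp\omega_\ell$. Both endpoints of an engaged link of level $j$ have heights in $[2^{j-4},2^{j+4}]$.

Suppose that $\sum_{k\sim i}\widehat U(y_k)<2\eta mH^2$. By~\eqref{eq:U}, at most $C\eta mh_i^{-p}$ neighbors of $i$ have height at least $\max\{2,2^{-8}h_i\}$. By~\eqref{eq:links}, each of them shares at most $C(H/m)h_i^{p-1}$ engaged links with $i$. Hence
\begin{equation}\label{eq:engaged}
\#\{\text{engaged links at }i\}\le C\eta H/h_i .
\end{equation}
For small $\eta$ this gives $\|X_t\|_\infty\le2H$ on $\Omega_1$. Since always $\|X_t\|_\infty\le H+H\Delta$, the second assertion of Lemma~\ref{lem:spread} follows from~\eqref{eq:good}.

Now let $y\in\Omega_2$. By~\eqref{eq:U} and $\eta m\ge1$,
\begin{equation}\label{eq:height}
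h_i\le h_i^p\le C\eta m\le C\eta H\qquad\text{for all }i .
\end{equation}
Write the Jacobian matrix of $F_z$ as $J=I+R$. By~\eqref{eq:engaged} and the bound on $\chi_j'$, every column of $R$ has $\ell_1$ norm at most $C\eta$. Also $R_{ki}=0$ unless $2^{-8}\le h_k/h_i\le2^8$. It follows that $R$ has operator norm at most $C\eta\le\frac12$ for each of the norms
\begin{equation}\label{eq:norms}
x\mapsto\sum_ih_i^\sigma|x_i|,\qquad0\le\sigma\le p+2 .
\end{equation}
So $J^{-1}$ has norm at most $2$ for each of them. The case $\sigma=0$ and the convexity of $\Omega_2$ show that $F_z$ is injective on $\Omega_2$.

Put $V(y)=\sum_iU(y_i)$ and $\phi=(J^{-1})^{\top}\nabla V$. Duality in~\eqref{eq:norms}, with $\sigma=p+1$, gives
\begin{equation}\label{eq:force}
|\phi_i-U'(y_i)|\le C\eta Hh_i^{p+1},\qquad|\phi_i|\le CHh_i^{p+1}.
\end{equation}
Restricted to the event $y\in\Omega_2$, the pair $(x,z)=(F_z(y),z)$ has a density $\varphi(x,z)$. On the image of $\Omega_2$, this density is a constant multiple of $e^{-V(y)}/\det J$.

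\subsection{Moving along the request}

Let $a=a_t=\one_u-s\one_v$. For each level $j$ fix a link $\ell_j$ of level $j$ with direction $\one_u-s_j\one_v$ and $|s-s_j|\le\delta_j$. Step~(3) guarantees that it exists.

Let $y\in\Omega_1$. We consider paths $(y(r),z(r))$ that start at $(y,z)$ and satisfy
\begin{equation}\label{eq:path}
F_{z(r)}(y(r))=F_z(y)+ra .
\end{equation}
Either $z(r)=z$ and $|r|\le1$, or $z(r)=z+r\one_{\ell_j}$ and $r$ ranges over one of $[0,1]$ and $[-1,0]$, chosen so that $|z_{\ell_j}+r|\le1$.

Differentiating~\eqref{eq:path} gives $J\dot y=a$ or $J\dot y=a-\omega_{\ell_j}a_{\ell_j}$. So $\|\dot y\|_1\le8$ as long as the path is in $\Omega_2$. By~\eqref{eq:height}, each height then changes by a factor $1+O(\eta)$. Also $|U'(y_i)|\le CHh_i^{p+1}\le C\eta^2mH^2$, so each sum in the definition of $\Omega_\lambda$ changes by at most $C\eta^2mH^2$. For small $\eta$ the path therefore exists on the whole interval and stays in $\Omega_2$.

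We claim that for one of these paths, on one of the intervals $[0,1]$ and $[-1,0]$,
\begin{equation}\label{eq:energy}
V(y(r))\le V(y)+C .
\end{equation}
Let $h^+$ and $h^-$ be the larger and the smaller of $h_u,h_v$ at $r=0$.

\emph{Case 1: $h^+<32$.} Keep $z$ fixed. Then $J\ddot y=-D^2F_z[\dot y,\dot y]$, and so
\[
\frac{d^2}{dr^2}V(y(r))=\sum_iU''(y_i)\dot y_i^2-\bigl\langle\phi,D^2F_z[\dot y,\dot y]\bigr\rangle .
\]
By~\eqref{eq:engaged}, \eqref{eq:force} and the bounds on $\chi_j'$ and $\chi_j''$, the last term has absolute value at most
\[
C\sum_i\frac{\eta H}{h_i}\cdot Hh_i^{p+1}\cdot\frac{h_i^2}{H^2}\,\dot y_i^2 .
\]
Hence the second derivative is at most $C\sum_ih_i^{p+2}\dot y_i^2$. This is at most $C$, by~\eqref{eq:norms} with $\sigma=p+2$ applied to $\dot y=J^{-1}a$. Moving in a direction in which the first derivative at $0$ is nonpositive gives~\eqref{eq:energy}.

\emph{Case 2: $h^+\ge32$ and $h^+>4h^-$.} Keep $z$ fixed, so that $\frac d{dr}V=\langle\phi,a\rangle$. By~\eqref{eq:U}, the value of $|U'|$ at the higher endpoint is at least $(2-O(\eta))^{p+1}\ge3$ times its value at the lower one, all along the path. Both entries of $a$ have absolute value in $[\frac12,1]$. Hence $|\langle\nabla V,a\rangle|\ge cH(h^+)^{p+1}$. By~\eqref{eq:force}, $\langle\phi,a\rangle$ does not vanish when $\eta$ is small. So $V$ is monotone along the path, and~\eqref{eq:energy} holds in one direction.

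\emph{Case 3: $h^+\ge32$ and $h^+\le4h^-$.} Choose $j$ with $2^j\le h^+<2^{j+1}$. By~\eqref{eq:height}, $j$ is a level. Use the path that moves $z_{\ell_j}$. Along it, $\log_2h_u-j$ and $\log_2h_v-j$ stay in $(-3,3)$, so $\omega_{\ell_j}=1$ near the path. Thus $J\dot y=(s_j-s)\one_v$, and
\[
\Bigl|\frac d{dr}V(y(r))\Bigr|=|\phi_v|\,|s_j-s|\le CH2^{j(p+1)}\delta_j=C .
\]
This proves~\eqref{eq:energy}.

In every case $J$ changes only through $y$, because in Case~3 the activation $\omega_{\ell_j}$ is constant near the path. The entries of $J^{-1}$ are at most $2$ in absolute value. So~\eqref{eq:engaged} and~\eqref{eq:height} give
\[
\Bigl|\frac d{dr}\log\det J\Bigr|\le2\sum_{i,k}|\dot J_{ik}|\le C\sum_i\frac{\eta H}{h_i}\cdot\frac{h_i^2}{H^2}\,|\dot y_i|\le C .
\]
Therefore $\varphi$ decreases by at most a constant factor along the chosen path.

Let $\varphi_1$ be the part of $\varphi$ coming from $y\in\Omega_1$. Let $\varphi^{(j)}$ be the part coming from those $y\in\Omega_2$ with $|\log_2h_u-j|\le3$, so that $\sum_j\varphi^{(j)}\le7\varphi$. We have shown that
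\[
\varphi_1(x,z)\le C\int_{-1}^1\Bigl(\varphi(x+ra,z)+\sum_j\varphi^{(j)}(x+ra,z+r\one_{\ell_j})\Bigr)dr .
\]
Multiplying by $g(x)$ and integrating over $(x,z)$ gives
\[
\E\bigl[g(X_t);\,y\in\Omega_1\bigr]\le8C\int_{-1}^1\E g(X_t+ra)\,dr .
\]
Together with~\eqref{eq:good}, this proves Lemma~\ref{lem:spread}. From now on $\eta$ is fixed, and it is small enough that the right side of~\eqref{eq:engaged} is at most $H$.\qed

\section{Closing a vertex}\label{sec:closing}

\begin{proof}[Proof of Lemma~\ref{lem:closing}]
Let $u$ be the closed vertex. Put $W=X'+G$ and $Z=X-X'$, so that $Z=\sum_\ell z_\ell\omega_\ell(y)a_\ell$ with the sum over the links at $u$. Let $\cF$ be generated by the $y_i$ with $i\ne u$, the $z_\ell$ of the surviving links, and $G'=G+y_u\bar w$. No surviving link depends on $y_u$. Hence $W-y_ub$ is $\cF$-measurable.

Let $\mathcal E\in\cF$ be the event that
\[
|\langle G',\bar w\rangle|\le H^{-3}\qquad\text{and}\qquad\sum_{v\sim u}\widehat U(y_v)<\eta mH^2 .
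\]
The variable $\langle G,\bar w\rangle$ is Gaussian with variance at most $4H^{-10}$, and $|y_u|\|\bar w\|^2\le4H^{-8}$. With~\eqref{eq:good} and $m\le H$, this gives $\Pr(\mathcal E^c)\le\gamma$. We always have $\|Z\|_\infty\le H\Delta$, and Jensen's inequality gives $\E[f(W+\Xi)\mid\cF]\ge\E[f(W)\mid\cF]$. So it suffices to prove that on $\mathcal E$,
\begin{equation}\label{eq:conditional}
\E[f(W+Z)-f(W)\mid\cF]\le\E[f(W+\Xi)-f(W)\mid\cF].
\end{equation}

Condition on $\cF$ and assume $\mathcal E$. The conditional density of $y_u$ is proportional to
\[
\exp\Bigl(-U(y)+Hy\langle G',\bar w\rangle-\tfrac12Hy^2\|\bar w\|^2\Bigr).
\]
The last two terms are $O(1/H)$, so this density is at most twice the unconditional one. By~\eqref{eq:pik}, the event $2^k\le h(y_u)<2^{k+1}$ has conditional probability at most $\pi_k$. On that event the engaged links at $u$ have levels in $[k-5,k+5]$, and by~\eqref{eq:engaged} there are at most $H$ of them. Hence $Z$ lies in the convex hull of $\cP_k$. If $h(y_u)<2$, then $Z=0$.

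Let $x_0=\E[W\mid\cF]$, so that $W=x_0+rb$ with a random $|r|\le2H$. Both $Z$ and $\Xi$ have conditional mean zero. Subtracting an affine function from $f$, we may therefore assume that $f\ge0$ and $f(x_0)=0$. Put
\[
A_0=f(x_0+8Hb)+f(x_0-8Hb),\qquad A_k=\sum_{P\in\cP_k}f(x_0+2P)\quad(k\ge1).
\]
Convexity gives $f(W)\le A_0/4$. When $Z$ is in the convex hull of $\cP_k$, it also gives
\[
f(W+Z)\le\tfrac12f(x_0+2rb)+\tfrac12f(x_0+2Z)\le A_0/4+A_k .
\]
Since $\sum_{k\ge1}\pi_k\le\pi_0$, the left side of~\eqref{eq:conditional} is at most $\pi_0A_0/4+\sum_{k\ge1}\pi_kA_k$.

By Jensen's inequality, $\E[f(W+\xi)\mid\cF]\ge f(x_0+\xi)$ for every fixed $\xi$. So the right side of~\eqref{eq:conditional} is at least
\[
\pi_0A_0+\sum_{k\ge1}\pi_kA_k-3\pi_0\cdot\frac{A_0}4 .
\]
The two bounds are equal, which proves~\eqref{eq:conditional}.
\end{proof}

\section{Backward weights in the bank}\label{sec:bank}

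We prove Lemma~\ref{lem:bank}. Apart from the addition of the noises, the cells undergo only averagings and the projections of step~(4). All of these are orthogonal projections determined by the requests.

Give weight $1$ to the cells counted in $\Sigma$ and weight $0$ to all others. Apply the same projections to the weights, in reverse order of time. When this process passes a closing $\sigma$, the cells of a vertex $w$ that are free after the closing receive a common weight $\theta_\sigma(w)$. Orthogonal projections are self-adjoint, so
\begin{equation}\label{eq:representation}
\Sigma=\sum_\sigma\langle\theta_\sigma,\Xi_\sigma\rangle .
\end{equation}
The vectors $\theta_\sigma$ are deterministic. We write $u_\sigma$ for the vertex closed at $\sigma$.

\subsection{Loss of squared weight}

The sum of the squared weights starts at no more than $2\Delta$ and never increases. Every vertex has at least $\Delta$ free cells, so
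\begin{equation}\label{eq:l2}
\|\theta_\sigma\|^2\le2 .
\end{equation}

Consider an edge $uv$ deleted at $\sigma$. In the backward process its two cells start with weights $\theta_\sigma(u),\theta_\sigma(v)$ and undergo at most $H$ projections. Let $\lambda_{uv}$ be the total loss of squared weight in these projections. By the Cauchy--Schwarz inequality, the pair of weights travels a distance at most $\sqrt{H\lambda_{uv}}$. For each link $\ell$ on the edge, the pair is at some point orthogonal to $a_\ell$. Hence $\langle\theta_\sigma,a_\ell\rangle^2\le2H\lambda_{uv}$. The losses sum to at most $2\Delta$. Therefore
\begin{equation}\label{eq:dissipation}
\sum_\sigma\zeta_\sigma\le4H\Delta,\qquad\text{where }\ \zeta_\sigma=\max_{\ell\text{ deleted at }\sigma}\langle\theta_\sigma,a_\ell\rangle^2 .
\end{equation}

Put $\tau=H^{-3}$, and suppose that $|\theta_\sigma(u_\sigma)|>\tau$. By~\eqref{eq:l2}, at most $32\tau^{-2}\le\Delta/2$ neighbors $v$ of $u_\sigma$ have $|\theta_\sigma(v)|>\tau/4$. For each of the other neighbors, the first backward projection on the edge loses at least $(\tau/4)^2/2$. It follows that
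\begin{equation}\label{eq:heavy}
\#\{\sigma:|\theta_\sigma(u_\sigma)|>\tau\}\le128\tau^{-2}.
\end{equation}

\subsection{Large weights occur only at the starting vertex}

\begin{lemma}\label{lem:weights}
For every closing $\sigma$ and every $w\ne i$, we have $|\theta_\sigma(w)|\le C\tau$. If $\sigma$ is the $j$-th most recent closing of $i$, then $|\theta_\sigma(i)|\le C(0.9^j+\tau)$.
\end{lemma}

\begin{proof}
Suppose that the two cells of an edge enter the backward process with weights $x$ and $x'$. This happens at the deletion of the edge or, if the edge is still present, at the start. All projections on the edge are onto lines spanned by unit vectors whose entries are at most $2/\sqrt5$ in absolute value. So after one or more of them, each of the two weights has absolute value at most $\frac45(|x|+|x'|)$.

Define the \emph{excess} of a weight $x$ as $(|x|-4\tau)_+$. If $|x'|\le\tau$, the final excess of the first cell is at most $\frac45$ of its initial excess. In any case $|x'|\le\sqrt2$, so the same bound holds with an added $2$.

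Fix a vertex $w$, and let $\mathcal X$ be the total excess of its cells. Here a locked cell is counted with its entering weight until the backward process passes the creation of its edge. Averaging does not increase $\mathcal X$.

The closings of $w$ cut time into periods. Call an edge at $w$ \emph{exceptional} if its other cell enters with a weight of absolute value greater than $\tau$. An edge at $w$ created in a given period is of one of three kinds.
\begin{itemize}[leftmargin=2em]
\item It is deleted by the closing of $w$ that ends the period. By~\eqref{eq:l2}, at most $2\tau^{-2}$ such edges are exceptional.
\item It is deleted by a closing of its other endpoint. By~\eqref{eq:heavy}, at most $128\tau^{-2}$ such edges are exceptional.
\item It is still present at the end. Such an edge can be exceptional only if its other endpoint is $i$.
\end{itemize}
So $\mathcal X$ increases by at most $C\tau^{-2}$ in total during a period.

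Let $\mathcal X_j$ be the value of $\mathcal X$ just after the backward averaging at the $j$-th most recent closing of $w$. At that moment all $2\Delta$ cells of $w$ have the same weight. Half of them belong to the deleted edges, all of which were created in the period that this closing ends. Each of these cells loses a fifth of its excess, apart from the exceptional increase already counted. Hence
\[
\mathcal X_{j+1}\le0.9\,\mathcal X_j+C\tau^{-2}.
\]
The initial value of $\mathcal X$ is $0$ if $w\ne i$, and at most $2\Delta$ if $w=i$. So $\mathcal X\le C\tau^{-2}$ at all times when $w\ne i$, and $\mathcal X_j\le C(0.9^j\Delta+\tau^{-2})$ when $w=i$. Finally $|\theta_\sigma(w)|\le4\tau+\mathcal X/\Delta$, and $\tau^{-2}/\Delta\le\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bank}]
First consider the closings with $|\theta_\sigma(u_\sigma)|>1/H$. By Lemma~\ref{lem:weights}, they are closings of $i$, there are $O(\log H)$ of them, and their values $|\theta_\sigma(i)|$ sum to at most $C$. Since $\|\Xi_\sigma\|_1\le CH$, each satisfies
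\[
|\langle\theta_\sigma,\Xi_\sigma\rangle|\le CH\bigl(|\theta_\sigma(i)|+\tau\bigr).
\]
Their total contribution to~\eqref{eq:representation} is therefore at most $CH$ in absolute value.

Now let $|\theta_\sigma(u_\sigma)|\le1/H$. A sum $P\in\cP_k$ uses at most $H$ links. By~\eqref{eq:links}, at most $C(H/m)2^{k(p-1)}$ of them lie on the edge from $u_\sigma$ to $i$, if there is such an edge. By Lemma~\ref{lem:weights} and~\eqref{eq:l2},
\[
|\langle\theta_\sigma,2P\rangle|\le C\frac Hm\,2^{k(p-1)},\qquad|\langle\theta_\sigma,8Hb\rangle|\le8+CH\Delta^{-1/2}\le C .
\]
Put $\lambda=c_2mH$, where $c_2>0$ is small compared with $c_1$. The definition of $\pi_k$ and the bound $m\le H$ give
\[
\E\bigl[e^{\lambda|\langle\theta_\sigma,\Xi_\sigma\rangle|};\ \Xi_\sigma\ne0\bigr]\le e^{-cH^2}.
\]
Every value of $\Xi_\sigma$ is a combination of the deleted directions $a_\ell$ whose coefficients have total absolute value at most $16H$. So $\langle\theta_\sigma,\Xi_\sigma\rangle^2\le256H^2\zeta_\sigma$. Since $\Xi_\sigma$ is centered and $e^x\le1+x+x^2e^{|x|}$,
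\[
\E e^{\pm\lambda\langle\theta_\sigma,\Xi_\sigma\rangle}\le1+256\lambda^2H^2e^{-cH^2}\zeta_\sigma .
\]
By~\eqref{eq:dissipation}, the product of these bounds is at most $e$. The noises are independent, so $\E e^{\lambda(|\Sigma|-CH)}\le2e$. Hence
\[
\E\bigl(|\Sigma|-(C+1)H\bigr)_+\le2e\lambda^{-1}e^{-\lambda H}\le\gamma .\qedhere
\]
\end{proof}

\section{Proof of the comparison theorem}\label{sec:onedim}

\subsection{An inequality in one dimension}

Part~(a) of the next lemma is a version of~\cite[Lemma~5.1]{Lei26}. Part~(b) adapts the first case of~\cite[Lemma~5.2]{Lei26}, using only half of the window so as to leave room for a shift.

\begin{lemma}\label{lem:1d}
Let $g\colon\R\to\R$ be convex, $1$-Lipschitz and bounded below. Put
\[
k=\inf_\xi\max\{g(\xi-1),g(\xi+1)\},\qquad\Gamma=k-\inf g,\qquad\tilde g(r)=\max\Bigl\{k,\min_{|r'-r|\le1/2}g(r')\Bigr\}.
\]
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
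\item For all $r$, $\min\{g(r-1),g(r+1)\}\le\max\{k,\min_{|r'-r|\le1}g(r')\}$.
\item We have $0\le\Gamma\le1$ and $\tilde g\le g+\Gamma$. Outside an interval of length $3$, $\tilde g\le g-\Gamma/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g$ is monotone, then $\Gamma=0$ and both parts are clear. Otherwise $g$ tends to infinity at both ends, and some $\xi$ has $g(\xi-1)=g(\xi+1)$. By convexity, $g$ is at least this common value outside $(\xi-1,\xi+1)$. So the common value is $k$, and $g$ attains its minimum in $[\xi-1,\xi+1]$. This gives $0\le\Gamma\le1$. The bound $\tilde g\le g+\Gamma$ is immediate.

By symmetry, consider $r\ge\xi$. The point $r-1$ lies between $\xi-1$ and any $r'\in[r-1,r+1]$. Hence $g(r-1)\le\max\{k,g(r')\}$, which proves~(a). On $[\xi+1,\infty)$ the slope of $g$ is at least $\Gamma/2$. So for $r\ge\xi+\frac32$ we have $\tilde g(r)=g(r-\frac12)\le g(r)-\Gamma/4$.
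\end{proof}

\begin{lemma}\label{lem:transform}
Let $e=wa$ be a standard request, let $Y$ be integrable and $(C_0,\gamma)$-spread along $a$, and put $L=15C_0$. For every real random variable $P$, not necessarily independent of $Y$, and every $f\in\cC$,
\[
\E\,\Psi_ef\bigl(L(Y-Pa)\bigr)\le\E f(LY)+2\gamma+\E\bigl(L|P|-\tfrac14\bigr)_+ .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:1d} to $g(r)=f(x+re)$ on every line parallel to $e$. This defines Borel functions $\tilde f$ and $\Gamma$ on $\R^n$, with $\Gamma$ constant on each such line. The Borel set $I=\{\tilde f>f-\Gamma/4\}$ meets each line $x+\R a$ in a set of parameters of measure at most $3$, and
\[
\tilde f-f\le\tfrac54\Gamma\one_I-\tfrac14\Gamma .
\]
Since $Y$ is spread along $a$,
\[
\E(\Gamma\one_I)(LY)\le C_0\int_{-1}^1\E(\Gamma\one_I)(LY+Lra)\,dr+\gamma\le\frac{3C_0}L\,\E\Gamma(LY)+\gamma .
\]
As $3C_0/L=\frac15$, we obtain $\E\tilde f(LY)\le\E f(LY)+2\gamma$.

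For $|r|\le\frac14$ we have $|r/w|\le\frac12$, so $\Psi_ef(x-ra)\le\tilde f(x)$ by~\eqref{eq:Psi}. Since $\Psi_ef$ is $1$-Lipschitz, $\Psi_ef(x-ra)\le\tilde f(x)+(|r|-\frac14)_+$ for every real $r$. Take $x=LY$ and $r=LP$.
\end{proof}

\subsection{Combining the estimates}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Suppose first that $m<m_0$. Let $Y$ be a standard Gaussian vector, and let $a$ be the direction of a standard request, so that $\|a\|^2\le2$. From any point $x$, the density of $Y$ decreases by at most a factor $3$ along one of the segments $[x,x\pm a]$. So $Y$ is $(3,0)$-spread along $a$. Let every $\nu_t$ be the law of $45Y$. Lemma~\ref{lem:transform} with $P=0$ gives~\eqref{eq:step}. The Gaussian tail bound gives~\eqref{eq:cube}, because $H^2\ge mH^2/m_0$.

Now let $m\ge m_0$. Let $\nu_t$ be the law of $LY_t$, where $Y_t$ is defined in~\eqref{eq:Y} and $L=15C_0$, with $C_0$ from Lemma~\ref{lem:spread}. This law is centered and is determined by $e_1,\dots,e_t$. Lemmas~\ref{lem:spread} and~\ref{lem:bank}, together with $\E(\|G\|_\infty-H)_+\le2ne^{-H^3/2}$, give~\eqref{eq:cube}.

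Step~(4) changes the vector of cell totals by $P_ta_t$ for a real random variable $P_t$, which is zero if there is no projection. Thus $B_{t-1}+\Xi=B_t-P_ta_t$, where $\Xi=0$ if no vertex is closed. If a vertex is closed, apply Lemma~\ref{lem:closing} conditionally on $B_{t-1}$. Then apply Jensen's inequality to the variables $z_\ell$ of the new links. This gives
\begin{equation}\label{eq:domination}
\E f(Y_{t-1})\le\E f(Y_t-P_ta_t)+\gamma\qquad(f\in\cC).
\end{equation}

Projections do not increase the norm of the pair of numbers in the cells of an edge. When the edge $uv$ of $e_t$ was created, these numbers were the averages of the free cells of $u$ and $v$. Hence $|P_t|\le(|\Sigma_u|+|\Sigma_v|)/\Delta$, where $\Sigma_u$ and $\Sigma_v$ are the totals of those free cells just before the creation. Since $\Delta\ge H^9$, Lemma~\ref{lem:bank} gives $\E(L|P_t|-\frac14)_+\le\gamma$.

By Lemma~\ref{lem:spread} and independence, $Y_t$ is $(C_0,\gamma)$-spread along $a_t$. Apply~\eqref{eq:domination} to the function $x\mapsto L^{-1}\Psi_{e_t}f(Lx)$, which belongs to $\cC$, and then apply Lemma~\ref{lem:transform}. We obtain
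\[
\E\,\Psi_{e_t}f(LY_{t-1})\le\E\,\Psi_{e_t}f\bigl(L(Y_t-P_ta_t)\bigr)+L\gamma\le\E f(LY_t)+(L+3)\gamma .
\]
This is~\eqref{eq:step}.
\end{proof}

\section{The lower bound}\label{sec:lower}

We first give a strategy for an adaptive adversary. We then make it oblivious by guessing the signs, as in~\cite{AAN98,KRR24}.

\begin{lemma}\label{lem:adaptive}
Let $D\ge1$ be an integer and put $N=N(S,1/D)$. An adversary who sees the signs can force the signed sum to reach sup norm at least $2D$ within $2561D^3/N$ steps. It uses at most $9D+1$ vertices, and only requests $\one_u-s\one_v$ with $s\in S$.
\end{lemma}

\begin{proof}
Fix $s_1,\dots,s_N\in S$ with pairwise distances greater than $1/D$. We choose numbers $\theta_v\in[32D,64D]$ one at a time. As we go, we mark some of the products $s_i\theta_v$, keeping the marks at least $1$ apart.

Suppose that there are at most $4D$ marks so far. If $\theta$ is uniform on $[32D,64D]$, then each $s_i\theta$ is within distance $1$ of a mark with probability at most $8D/16D=\frac12$. So some $\theta$ provides at least $N/2$ new marks, and these are more than $1$ apart. After at most $8D/N+1\le9D/N$ choices we have marks $b_{-2D}<\dots<b_{2D}$.

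Take a vertex $0$, and a vertex $v$ for each $\theta_v$. Define $\psi$ on the integers of $[-2D,2D]$ by $\psi(0)=0$ and $\psi(k+1)-\psi(k)=(b_k+b_{k+1})/2$. For the current signed sum $x$, put
\[
\Phi(x)=\psi(x_0)+\sum_v\theta_vx_v .
\]
Suppose that $\|x\|_\infty<2D$ and $x_0=k$. Write $b_k=s_i\theta_v$, and request $\one_0-s_i\one_v$. For either sign $\varepsilon$, the potential increases by
\[
\psi(k+\varepsilon)-\psi(k)-\varepsilon b_k=\tfrac12|b_{k+\varepsilon}-b_k|\ge\tfrac12 .
\]
On the other hand, $\|x\|_\infty<2D$ implies $\Phi(x)\le128D^2(1+9D/N)\le1280D^3/N$. So the sup norm stays below $2D$ for at most $2560D^3/N$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $D_*<200$, the first request already gives $M_T\ge1$. Otherwise put $D=\lfloor D_*/200\rfloor\ge D_*/400$. By~\eqref{eq:packing},
\[
\frac{D^3}{N(S,1/D)}\le\frac{3D^2D_*}{N(S,1/D_*)}\le3\Bigl(\frac D{D_*}\Bigr)^2\log T .
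\]
So the strategy of Lemma~\ref{lem:adaptive} finishes within $k=\lfloor\frac14\log T\rfloor$ steps.

Split time into blocks of length $k$. In each block, guess the $k$ signs uniformly at random. Present the requests that the strategy would make, starting from zero, if the guesses were the true signs, and pad with arbitrary requests of the same form. The guess for a step is independent of everything the algorithm has seen when it chooses that sign. Hence, given the earlier blocks, all guesses of a block are correct with probability $2^{-k}$. In that case $d_t$ moves by at least $2D$ during the block, so $M_T\ge D$.

No block succeeds with probability at most $\exp(-\lfloor T/k\rfloor2^{-k})\le e^{-\sqrt T}$. By averaging, some fixed choice of the guesses does at least as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part~(a) follows from Theorems~\ref{thm:main} and~\ref{thm:lower}.

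For (b), the upper bound is Theorem~\ref{thm:main} with $\kappa=0$. For the lower bound, take $S=\{1-i/(2Q):0\le i<Q\}$. Then $N(S,1/D)\ge c\min\{Q,D\}$, so $D_*\ge c(Q\log T)^{1/3}$ when $Q\le\sqrt{\log T}$.

For (c), the lower bound is Theorem~\ref{thm:lower}. Put $\mu=(\log T)/D_*^2$, which is at least $1$ by~\eqref{eq:packing}. Maximality of $D_*$ gives $N(S,1/(2D_*))<8D_*/\mu$. By~\eqref{eq:packing} again, $N(S,1/r)\le12r/\mu$ for all $r\ge2D_*$. Define $\kappa\in[\frac12,1)$ by $3-2\kappa=1/(1-\rho)$, and put
\[
m=\max\{1,(\mu/12)^{1-\rho}\},\qquad H=C_1\sqrt{(\log T)/m},
\]
with a large constant $C_1\ge2$. Then $H\ge2D_*$. If $m>1$ and $1\le x\le m^2$, then
\[
N\Bigl(S,\frac1{Hx}\Bigr)\le\frac{Hx}{m^{3-2\kappa}}\le\frac Hm\,x^\kappa .
\]
So~\eqref{eq:hyp} holds, as it also does when $m=1$. Proposition~\ref{prop:scale} now gives $\Opt_S(T)\le CH\le C_\rho D_*\mu^{\rho/2}$.

For (d), the upper box dimension is $\kappa=\limsup_{D\to\infty}\log N(S,1/D)/\log D$. Hence $D_*\le(\log T)^{1/(3-\kappa)+o(1)}$. The exponent is attained along $T=\lceil\exp(D^3/N(S,1/D))\rceil$, where $D$ runs through integers that realize the upper limit. Apply~(c) and let $\rho\to0$.

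For (e), the measure of the $\delta$-neighborhood of $S$ lies between $\delta N(S,\delta)$ and $4\delta N(S,\delta)$. As $\delta\to0$, it tends to the measure of the closure of $S$. If that measure is positive, then $D_*\ge c_S\sqrt{\log T}$. If it is zero, then $D_*=o(\sqrt{\log T})$. In both cases~(c) with $\rho=\frac12$ gives the claim.
\end{proof}

\begin{thebibliography}{AAN{\etalchar{+}}98}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AA26]{AA26}
I.~Aden-Ali, \emph{Optimal online discrepancy minimization in linear time}, arXiv:2607.04388, 2026.

\bibitem[AAN98]{AAN98}
M.~Ajtai, J.~Aspnes, M.~Naor, Y.~Rabani, L.~J. Schulman and O.~Waarts, \emph{Fairness in scheduling}, J. Algorithms \textbf{29} (1998), 306--357.

\bibitem[ALS21]{ALS21}
R.~Alweiss, Y.~P. Liu and M.~Sawhney, \emph{Discrepancy minimization via a self-balancing walk}, Proceedings of STOC 2021.

\bibitem[AT26]{AT26}
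D.~J. Altschuler and K.~Tikhomirov, \emph{Online Beck--Fiala down to logarithmic sparsity}, arXiv:2607.14238, 2026.

\bibitem[Ban98]{Ban98}
W.~Banaszczyk, \emph{Balancing vectors and Gaussian measures of $n$-dimensional convex bodies}, Random Structures Algorithms \textbf{12} (1998), 351--360.

\bibitem[BPSS26]{BPSS26}
N.~Bansal, M.~Prabhu, S.~Singla and S.~M. Sundaram, \emph{The cube-root phenomenon in online carpooling}, arXiv:2609.21348, 2026.

\bibitem[FW83]{FW83}
R.~Fagin and J.~H. Williams, \emph{A fair carpool scheduling algorithm}, IBM J. Res. Develop. \textbf{27} (1983), 133--139.

\bibitem[KRR24]{KRR24}
J.~Kulkarni, V.~Reis and T.~Rothvoss, \emph{Optimal online discrepancy minimization}, Proceedings of STOC 2024; arXiv:2308.01406.

\bibitem[Lei26]{Lei26}
Y.~Lei, \emph{Online carpooling against an oblivious adversary}, arXiv:2611.00388, 2026.

\bibitem[LSS22]{LSS22}
Y.~P. Liu, A.~Sah and M.~Sawhney, \emph{A Gaussian fixed point random walk}, Proceedings of ITCS 2022.

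\end{thebibliography}

\end{document}
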